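\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\h}{\mathfrak h}
\newcommand{\bb}{\mathbf b}
\newcommand{\hW}{\widehat W}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Weyl group symmetries of elliptic hypergeometric integrals on affine quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kim, Razamat, Vafa and Zafrir attached a family of quiver gauge theories to
each affine $ADE$ diagram, and conjectured that they describe
six-dimensional conformal matter on a torus with flux. The conjecture
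predicts that the superconformal index of such a theory, an elliptic
hypergeometric integral, depends on the quiver only through the flux, and is
invariant under the Weyl group of the commutant of the flux. We prove both
predictions in every type and rank, including the case of fractional flux,
and show that every flux in the root lattice occurs. The integral turns out
to be a trace of a product of elliptic Fourier transforms, and these
transforms generate an action of two commuting copies of the affine Weyl
group.
\end{abstract}

\section{Introduction}

In \cite{KRVZ}, Kim, Razamat, Vafa and Zafrir constructed four-dimensional
gauge theories whose superconformal indices are the following integrals. Fix
$0<|p|,|q|<1$, a positive integer $N$, and an affine Dynkin diagram of type
$A$, $D$ or $E$, with vertex set $I$ and marks $d_i$. Put $n_i=Nd_i$. An
\emph{arrow} $a:i\to j$ is an edge together with a direction, and $\bar a$
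is the opposite arrow. In types $D$ and $E$, put $t_a=\sqrt{pq}$. In type
$A$ the diagram is a cycle (of length two for $A_1$), and we put
$t_a=\sqrt{pq}\,t^{\pm1}$ according to the direction of $a$ around the
cycle, where $t$ is any number making all $|t_a|<1$.

Let $X=(X_i)_{i\in I}$ and $Y=(Y_i)_{i\in I}$, with
$X_i,Y_i\in(\C^*)^{n_i}$. Each acyclic orientation $O$ of the diagram gives
two kernels, called \emph{walls}:
\begin{align}
K_O(Y,X)&=E_O(Y,X)\prod_{i\in I}
 \frac{\Gamma(Y_i/X_i)}{\Gamma(\det Y_i/\det X_i)},\label{eq:K}\\
\bar K_O(Y,X)&=E_O(Y,X)^{-1}\prod_{i\in I}
 \frac{\Gamma(X_i/Y_i)}{\Gamma(\det X_i/\det Y_i)},\label{eq:Kbar}
\end{align}
where $\Gamma$ is the elliptic Gamma function (the notation is explained
below) and
\begin{equation}\label{eq:E}
E_O(Y,X)=\prod_{(a:i\to j)\in O}
\frac{\Gamma(t_aY_i/Y_j)^{1/2}\,\Gamma(t_aX_i/X_j)^{1/2}}
     {\Gamma(t_aY_i/X_j)}.
\end{equation}
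The integrals are obtained by composing walls around a circle.

To specify the parameters, give $\C^I$ the symmetric form for which
$(e_i,e_j)$ is the Cartan matrix. Its radical is spanned by
$\delta=\sum d_ie_i$, and $\h=\C^I/\C\delta$ contains the finite root system,
with root lattice $Q$ and weight lattice $P$. The reflections
$s_ib=b-(e_i,b)e_i$ generate the affine Weyl group $\hW$; those with $i$
different from the extending vertex $0$ generate the finite Weyl group $W$.
Let $\Omega\cong P/Q$ be the group of diagram automorphisms for which
$\Omega\ltimes\hW$ is the extended affine Weyl group (in type $A$, the
rotations). Each element of $\Omega\ltimes\hW$ is uniquely of the form
$\tau_\mu\sigma$, with $\sigma\in W$, $\mu\in P$, and
\begin{equation}
\tau_\mu b=b-(\mu,b)\delta.
\end{equation}
Write $s_O$ for the Coxeter element in which $s_i$ acts before $s_j$ whenever
$O$ has an arrow $i\to j$.

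A \emph{chain} is a sequence of walls $K^{(1)},\dots,K^{(\ell)}$, $\ell\ge1$,
together with an element $\pi\in\Omega$. Starting from
$(b^0,c^0)=(b,c)\in\C^I\times\C^I$, let $(b^k,c^k)$ be
$(s_Ob^{k-1},c^{k-1})$ if $K^{(k)}=K_O$, and $(b^{k-1},s_Oc^{k-1})$ if
$K^{(k)}=\bar K_O$. The \emph{monodromy}
$(b,c)\mapsto(\pi b^\ell,\pi c^\ell)$ has the form
$(\tau_\mu\sigma,\tau_\nu\sigma')$, with $(\mu,\nu)$ in the lattice
\begin{equation}
\Lambda=\{(\mu,\nu)\in P\times P:\mu-\nu\in Q\}.
\end{equation}
For parameters with $\sigma b=b$ and $\sigma'c=c$, the index of the chain is
\begin{equation}\label{eq:index}
\int\prod_{1\le k\le\ell}\Bigl(K^{(k)}(X^k,X^{k-1})
 \prod_{i\in I}\Delta_{n_i}(dx^k_i)\Bigr),
\qquad X^k_i=e^{(c^k_i-b^k_i)/n_i}x^k_i,
\end{equation}
where $x^k_i$ runs over the maximal torus of $SU(n_i)$ and
$x^0_{\pi i}=x^\ell_i$. The \emph{flux} of the chain is the orthogonal
projection of $(\mu,\nu)$ to the fixed space of $(\sigma,\sigma')$. It is
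$(\mu,\nu)$ itself when $\sigma=\sigma'=1$, and may be fractional otherwise.

The contours require a word of explanation. Each factor of the products over
$I$ in \eqref{eq:K} and \eqref{eq:Kbar} has the form
$\Gamma(e^{z/n_i}y/x)/\Gamma(e^z)$, where $z=z^k_i$ is $b^{k-1}_i-b^k_i$ or
$c^{k-1}_i-c^k_i$ respectively. The tori are the correct contours when every
$\Re z^k_i<0$. For many chains this never happens, and one then treats the
$z^k_i$ as independent variables and continues analytically to their actual
values. Throughout the paper, the real parts of the parameters are assumed to
be sufficiently small, depending on $p$, $q$, $t$, $N$ and the chains or
group elements involved. The imaginary parts are arbitrary.

In the language of \cite[\S3]{KRVZ}, $K_O$ and $\bar K_O$ are the domain
walls of types $\beta$ and $\gamma$, and $O$ is the boundary condition. The
numerators and denominators in \eqref{eq:K} are the fields $q_i$ and their
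flip fields, and the denominators in \eqref{eq:E} are the fields $\tilde q$.
The square roots from consecutive walls either cancel or combine into the
chiral multiplet added in gluing. Up to normalization, $b$ and $c$ are the
mass parameters of \cite[(3.8)]{KRVZ}.

The conjecture of \cite{KRVZ} identifies the theory of a chain with $(G,G)$
conformal matter, that is, $N$ M5-branes at the singularity of type $G$,
compactified on a torus with the given flux in $G\times G$. If so, chains
with the same flux must have the same index, although the integrals have
different dimensions. The index must also be invariant under the stabilizer
of the flux in $W\times W$, although the integrand has no such symmetry. The
authors also leave open which fluxes their walls produce. Our main result
settles these questions. Let $n_*=\max_i n_i$.

\begin{thm}\label{thm:main}
For each nonzero $(\mu,\nu)\in\Lambda$ there is a function
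$Z_{\mu,\nu}(b,c)$, holomorphic for $(b,c)\in\h\times\h$ with small real part
and
\begin{equation}\label{eq:wedge}
\Re\bigl((\mu,b)+n_*(\nu,c)\bigr)<0,\qquad
\Re\bigl(n_*(\mu,b)+(\nu,c)\bigr)<0,
\end{equation}
such that the following hold in this domain.
\begin{enumerate}
\item[(i)] If a chain has monodromy $(\tau_\mu\sigma,\tau_\nu\sigma')$, and
$\sigma b=b$, $\sigma'c=c$, then the continuation of \eqref{eq:index} is
holomorphic at $(b,c)$, with value $Z_{\mu,\nu}(b,c)$.
\item[(ii)] For all $g,g'\in W$, we have
$Z_{g\mu,g'\nu}(gb,g'c)=Z_{\mu,\nu}(b,c)$.
\item[(iii)] If $\alpha$ is a root and $(\alpha,b)=0$, then
$Z_{\mu+\alpha,\nu}(b,c)=Z_{\mu,\nu}(b,c)$. The same holds for $\nu$ and $c$.
\end{enumerate}
Moreover, $(\tau_\mu,\tau_\nu)$ is the monodromy of a chain with $\pi=1$ if
and only if $\mu,\nu\in Q$.
\end{thm}

The roots orthogonal to the fixed space of $\sigma$ form a parabolic
subsystem spanning the orthogonal complement of that space, so they generate
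the intersection of the complement with $Q$. Thus (i) and (iii) say that,
given $\pi$ and the space of allowed parameters, the index depends only on
the flux. Part (ii) is the predicted enhancement of symmetry; see Corollary
\ref{cor:class}. For example, in type $E_8$ every chain of walls $K_O$ with
nonzero flux gives an integral of dimension $\ell(30N-9)$ which is invariant
under the full group $W(E_8)$ acting on $c$.

The evidence offered in \cite{KRVZ}, and earlier for type $A$ in \cite{Bah},
consists of anomaly computations, leading terms of indices, and dualities in
examples. Exact identities of this kind are known for the E-string
\cite{Estring,PRSZ}, whose rank one case is type $D_4$ with $N=1$; the role
of Weyl group elements in its walls is discussed in \cite{SS}. For a single
wall $K_O$ with $\pi=1$, the invariance in $c$ follows from the
transformation conjectured in \cite{GRRY} and proved by Rains and Rosengren
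\cite{RR}. We know of no earlier proof for general chains.

Our argument uses an idea of Gaiotto and Kim \cite{GK}: a single
bifundamental field and its flip field implement a simple reflection, and
Seiberg duality supplies the relations between such reflections. We will see
that the walls above are Coxeter elements in these reflections. What remains
is an analytic problem. A reflection and its inverse are never given by
convergent integrals at the same parameters, so we need a setting in which
both exist, and in which traces are defined and cyclic. Section 2 provides
this setting. In section 3 we derive the relations from the type $A$
transformation of Rains, and in section 4 we assemble them into a group
action. Theorem \ref{thm:main} is proved in section 5.

\medskip
\noindent{\bf Notation}

We write
\begin{equation}
\Gamma(x)=\prod_{j,k\ge0}\frac{1-p^{j+1}q^{k+1}/x}{1-p^jq^kx},
\qquad (p;p)=\prod_{j\ge1}(1-p^j).
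\end{equation}
For $|pq|<|x|<1$, square roots are defined using
\begin{equation}
\log\Gamma(x)=\sum_{k\ge1}\frac{x^k-(pq/x)^k}{k(1-p^k)(1-q^k)},
\end{equation}
so that the reflection formula $\Gamma(x)\Gamma(pq/x)=1$ holds for them as
well. A tuple in the argument of $\Gamma$ indicates a product over its
entries; thus $\Gamma(gx/y)=\prod_{k,l}\Gamma(gx_k/y_l)$. The product of the
entries of $x$ is $\det x$. Let $\T_n$ be the torus of $n$-tuples with
$|x_k|=1$ and $\det x=1$, let $dx$ be its invariant probability measure, and
put
\begin{equation}
\Delta_n(dx)=\frac{(p;p)^{n-1}(q;q)^{n-1}}{n!}\,
\frac{dx}{\prod_{k\ne l}\Gamma(x_k/x_l)}.
\end{equation}
For $n=1$ this is a unit point mass.

\section{The elliptic Fourier transform}

For $\Re z<0$, define operators on symmetric functions on $\T_n$ by
\begin{align}
(M(z)f)(y)&=\frac1{\Gamma(e^z)}\int\Gamma(e^{z/n}y/x)f(x)\,\Delta_n(dx),\\
(\bar M(z)f)(y)&=\frac1{\Gamma(e^z)}\int\Gamma(e^{z/n}x/y)f(x)\,\Delta_n(dx).
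\end{align}
These are the type $A$ transforms of Spiridonov and Warnaar \cite{SW}. For
$n=1$ both are the identity. We will continue them across $\Re z=0$ as
infinite matrices.

Let $\T$ be a product of tori $\T_n$, viewed as the maximal torus of a
product of special unitary groups with Weyl group $\Sigma$. Fix the standard
Euclidean norm on the weight lattice. The irreducible characters
$\chi_\lambda$, for $\lambda$ dominant, are an orthonormal basis of the class
functions, and we identify an operator with its matrix in this basis. An
operator on one factor of $\T$ acts as the identity on the others. On the
weights of $SU(n)$, let $|\lambda|$ and $|\lambda^*|$ be the linear forms
taking the values $k$ and $n-k$ on the $k$th fundamental weight.

Consider matrices $A(z)$ depending on a point $z$ of some $\C^r$ with $\Re z$
small. Call such a family \emph{tame} if its entries are holomorphic and
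\begin{equation}
|A_{\lambda\kappa}(z)|\le Ce^{-\epsilon\|\lambda-\kappa\|}
\end{equation}
for some constants $C,\epsilon>0$. Let $\phi=\phi_z$ be a linear form on
weights whose coefficients are real linear combinations of the coordinates of
$z$. We say that a family \emph{has exponent} $\phi$ if it is $e^\phi A$ with
$A$ tame, where $e^\phi$ is the diagonal matrix with entries
$e^{\phi(\lambda)}$.

\begin{lem}\label{lem:product}
The product of families with exponents $\phi$ and $\psi$ converges absolutely
for $\Re z$ small, and has exponent $\phi+\psi$. This multiplication is
associative.
\end{lem}

\begin{proof}
For $A$ and $B$ tame, we have
\begin{equation}
(e^\phi Ae^\psi B)_{\lambda\kappa}
=e^{\phi(\lambda)+\psi(\lambda)}
\sum_\eta e^{\psi(\eta-\lambda)}A_{\lambda\eta}B_{\eta\kappa}.
\end{equation}
Once $\|\Re\psi\|\le\epsilon/2$, the summand is bounded by
$C^2e^{-\epsilon\|\lambda-\kappa\|/2}e^{-\epsilon\|\eta-\kappa\|/2}$, which
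proves the first claim. The same estimate shows that the double sum for a
product of three families converges absolutely.
\end{proof}

In particular, an identity between such products continues analytically from
any open cone of values of $\Re z$ to all small $\Re z$. We use this without
further comment.

\begin{prop}\label{prop:M}
Multiplication by a symmetric function $F(z;x)$, holomorphic and bounded for
$\Re z$ small and $x$ near $\T$, is tame. The operators $M(z)$ and
$\bar M(z)$ extend to families with exponents $z|\lambda|/n$ and
$z|\lambda^*|/n$ respectively, and $M(0)=\bar M(0)=1$.
\end{prop}

\begin{proof}
For $\eta$ dominant, let $o_\eta$ be the sum of the monomials in the orbit of
$x^\eta$. By the Weyl character formula, $o_\eta\chi_\kappa$ is a sum of at
most $|\Sigma|$ terms $\pm\chi_\lambda$, where $\lambda+\rho$ is the dominant
conjugate of $\kappa+\rho+\eta'$ for some $\eta'\in\Sigma\eta$. Passing to
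the dominant conjugate cannot increase the distance to the dominant point
$\kappa+\rho$, so $\|\lambda-\kappa\|\le\|\eta\|$. The coefficients of $F$ in
the basis $o_\eta$ decay exponentially, uniformly in $z$, and the first claim
follows.

The function $\tilde\Gamma(x)=(1-x)\Gamma(x)$ is holomorphic and nonzero near
the unit circle, and $\tilde\Gamma(1)^{-1}=(p;p)(q;q)$. Put $r=e^{z/n}$. With
respect to the Weyl measure $\prod_{k\ne l}(1-x_k/x_l)\,dx/n!$, the kernel of
$M(z)$ is
\begin{equation}
\frac{1-r^n}{\prod_{k,l}(1-ry_k/x_l)}\,R(r;y,x),\qquad
R(r;y,x)=\frac{\tilde\Gamma(1)^{1-n}\prod_{k,l}\tilde\Gamma(ry_k/x_l)}
{\tilde\Gamma(r^n)\prod_{k\ne l}\tilde\Gamma(x_k/x_l)}.
\end{equation}
By the Cauchy identity for Schur functions, the first factor is
$\sum_\lambda r^{|\lambda|}\chi_\lambda(y)\chi_\lambda(1/x)$, which is the
kernel of the diagonal matrix $D=e^{z|\lambda|/n}$. The second factor is
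holomorphic near $\{|r|=1\}\times\T_n\times\T_n$. Hence it equals
$\sum R_{\eta\eta'}(r)o_\eta(y)o_{\eta'}(x)$, with
$R_{\eta\eta'}(r)=O(e^{-\epsilon(\|\eta\|+\|\eta'\|)})$ uniformly for $|r|$
near $1$. For $\Re z<0$ we thus have
\begin{equation}\label{eq:MD}
M(z)=D\sum_{\eta,\eta'}R_{\eta\eta'}(r)\,(D^{-1}o_\eta D)\,o_{\eta'}.
\end{equation}
The $(\lambda,\kappa)$ entry of $(D^{-1}o_\eta D)o_{\eta'}$ vanishes unless
$\|\lambda-\kappa\|\le\|\eta\|+\|\eta'\|$, and it is bounded by
$|\Sigma|^2e^{C|\Re z|\|\eta\|}$. So the sum in \eqref{eq:MD} is tame for
small $\Re z$ of either sign. At $z=0$ we have $D=1$, and the sum is
multiplication by $R(1;x,x)=1$. Finally, $\bar M(z)$ is conjugate to $M(z)$
under $x\mapsto1/x$.
\end{proof}

Let $\pi$ be a permutation of factors of $\T$ of equal rank, and let $\Pi$ be
the operator $(\Pi f)(x)=f(\pi^{-1}x)$, so that
$\Pi\chi_\lambda=\chi_{\pi\lambda}$. Conjugation by $\Pi$ preserves tameness.
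By the trace of a matrix we mean the sum of its diagonal entries.

\begin{lem}\label{lem:trace}
Let $A$ and $B$ have exponents $\phi$ and $\psi$, and let $\theta$ be the
average of $\phi+\psi$ over the powers of $\pi$. Suppose that $\Re z$ is
small and that $\Re\theta$ is negative on every fundamental weight. Then
$\Tr(\Pi BA)$ and $\Tr(A\Pi B)$ converge, are holomorphic in $z$, and are
equal.
\end{lem}

\begin{proof}
The two traces are the two iterated sums of
$B_{\lambda\kappa}A_{\kappa,\pi\lambda}$. With
$d=\|\lambda-\kappa\|+\|\kappa-\pi\lambda\|$, this term is
$O(e^{\Re(\psi(\lambda)+\phi(\kappa))-\epsilon d})$. The weight $\kappa$ and
all the weights $\pi^k\lambda$ lie within a constant multiple of $d$ from
$\lambda$. So for $\Re z$ small,
\begin{equation}
\Re(\psi(\lambda)+\phi(\kappa))\le\Re\theta(\lambda)+\epsilon d/2.
\end{equation}
The term is therefore
$O(e^{\Re\theta(\lambda)-\epsilon\|\lambda-\kappa\|/2})$, and the double sum
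converges absolutely and locally uniformly.
\end{proof}

\begin{rem}
Only the total exponent is constrained. The individual factors may well be
unbounded operators, and in our application some of them usually are.
\end{rem}

\section{Exchange relations}

The one integral identity we need is the following.

\begin{thm}[{\cite[Theorem 4.1]{Rains}}]\label{thm:rains}
Let $m,n\ge1$, and let $A$, $B$ be $(m+n)$-tuples with $\det A=\xi^n$ and
$\det B=(pq/\xi)^n$. If the entries of $A$, $B$, $\xi/A$ and $pq/(\xi B)$ all
lie in the open unit disc, then
\begin{equation}
\int_{\T_m}\Gamma(Aw)\Gamma(B/w)\,\Delta_m(dw)
=\Gamma(AB)\int_{\T_n}\Gamma\Bigl(\frac{\xi}{Aw}\Bigr)
\Gamma\Bigl(\frac{pqw}{\xi B}\Bigr)\Delta_n(dw).
\end{equation}
\end{thm}

Consider functions of $(x,y)\in\T_m\times\T_n$. Let $M$ and $M'$ be the
transforms in $x$ and $y$ respectively, and let $G(g)$ be multiplication by
$\Gamma(gx/y)$. We let $g$ vary near a fixed circle in the annulus
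$|pq|<|g|<1$, so that $G(g)^{\pm1}$ is tame.

\begin{lem}\label{lem:braid}
Put $g_1=ge^{z/m}$, $g_2=g_1e^{-(z+z')/n}$, $g_3=ge^{-z'/n}$,
$g_4=g_3e^{(z+z')/m}$ and $g_5=g_4e^{-z/n}$. Then
\begin{multline}
M(z')\,G(g_2)M'(z+z')G(g_1)^{-1}\,M(z)\\
=G(g_5)M'(z)G(g_4)^{-1}\,M(z+z')\,G(g_3)M'(z')G(g)^{-1}.
\end{multline}
\end{lem}

\begin{proof}
We may assume $\Re z,\Re z'<0$ and compare kernels, with input variables
$(x',y')$ and output variables $(x,y)$. Both sides have the denominator
$\Gamma(e^z)\Gamma(e^{z'})\Gamma(e^{z+z'})$, which we drop. The kernel on the
left is then $\Gamma(e^{(z+z')/n}y/y')$ times the left side of Theorem
\ref{thm:rains}, with
\begin{equation}
A=(g_2/y,\ e^{z/m}/x'),\qquad B=(e^{z'/m}x,\ pqy'/g_1),\qquad
\xi=g_2e^{z/n}.
\end{equation}
The hypotheses hold, and
\begin{equation}
\Gamma(AB)=\Gamma(g_5x/y)\,\Gamma(e^{(z+z')/m}x/x')\,
\Gamma\Bigl(\frac{pqy'}{gx'}\Bigr)\Gamma(pqe^{-(z+z')/n}y'/y).
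\end{equation}
The last factor cancels $\Gamma(e^{(z+z')/n}y/y')$. The new integral is
\begin{equation}
\int_{\T_n}\Gamma(e^{z/n}y/w)\,\Gamma(g_3x'/w)\,
\Gamma\Bigl(\frac{pqw}{g_4x}\Bigr)\Gamma(e^{z'/n}w/y')\,\Delta_n(dw).
\end{equation}
Its product with the first three factors of $\Gamma(AB)$ is the kernel on the
right.
\end{proof}

\begin{cor}\label{cor:inverse}
We have $M(-z)M(z)=1$.
\end{cor}

\begin{proof}
Take $n=1$ and $z'=-z$. Then $M'=1$, $g_2=g_1$, $g_4=g_3$ and $g_5=g$, while
$M(0)=1$ by Proposition \ref{prop:M}.
\end{proof}

The second relation involves both transforms in the same variable
$x\in\T_n$.

\begin{lem}\label{lem:mixed}
Let $\Re z,\Re z'<0$, and let $v$ be a $2n$-tuple with
$\det v=(pq)^ne^{z'-z}$. Let $F(s)$ be multiplication by $\Gamma(e^{s/n}vx)$,
and suppose that the entries of $e^{s/n}v$ have modulus strictly between
$|pq|$ and $1$ for $s=0,z,-z',z-z'$. Then
\begin{equation}
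M(z)F(-z')\bar M(z')=F(z-z')\bar M(z')F(z)^{-1}M(z)F(0).
\end{equation}
\end{lem}

\begin{proof}
Drop the common denominator $\Gamma(e^z)\Gamma(e^{z'})$. The kernel on the
left, with input $x'$ and output $x$, is the left side of Theorem
\ref{thm:rains} with $m=n$ and
\begin{equation}
A=e^{-z'/n}v,\qquad B=(e^{z/n}x,\ e^{z'/n}x'),\qquad \xi=pqe^{-(z+z')/n}.
\end{equation}
Here $\Gamma(AB)=\Gamma(e^{(z-z')/n}vx)\Gamma(vx')$, and the new integrand is
\begin{equation}
\Gamma(e^{z'/n}w/x)\,\Gamma(e^{z/n}vw)^{-1}\,\Gamma(e^{z/n}w/x').
\end{equation}
Together these give the kernel on the right.
\end{proof}

\begin{rem}
In their domains of convergence, the two lemmas are the Seiberg dualities by
which Gaiotto and Kim \cite{GK} compose duality walls. Lemma \ref{lem:mixed}
is also a form of the star-star relation \cite{BKS}, and Corollary
\ref{cor:inverse} is a form of the inversion theorem of \cite{SW}. For the
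transform on $\T_2$, the interpretation of such identities as Coxeter
relations appears in \cite{DS}.
\end{rem}

\section{The affine Weyl group action}

We return to the affine diagram, and take $\T=\prod_{i\in I}\T_{n_i}$. Write
$M_i$ and $\bar M_i$ for the transforms in $x_i$. For $\bb=(b,c)$, put
$u_i=e^{(c_i-b_i)/n_i}$, and define multiplication operators
\begin{equation}
G_a(\bb)=\Gamma\Bigl(\frac{t_au_ix_i}{u_jx_j}\Bigr)\quad(a:i\to j),
\qquad H_i(\bb)=\prod_{a\text{ leaving }i}G_a(\bb)^{1/2}.
\end{equation}
Since $t_at_{\bar a}=pq$, we have $G_{\bar a}^{1/2}=G_a^{-1/2}$.

The group $\mathcal W=\Omega\ltimes(\hW\times\hW)$ acts on the pairs $\bb$,
with $\Omega$ acting diagonally. We write $s_i$ and $\bar s_i$ for the simple
reflections in the first and second copies of $\hW$, and set
\begin{align}
S_{s_i}(\bb)&=H_i(s_i\bb)^{-1}\,M_i\bigl((e_i,b)\bigr)\,H_i(\bb),\\
S_{\bar s_i}(\bb)&=H_i(\bar s_i\bb)\,\bar M_i\bigl((e_i,c)\bigr)\,
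 H_i(\bb)^{-1},
\end{align}
and $S_\pi(\bb)=\Pi$ for $\pi\in\Omega$. These depend only on the images of
$b$ and $c$ in $\h$, since adding a multiple of $\delta$ rescales all the
$u_i$ by the same factor.

\begin{thm}\label{thm:action}
The above assignment extends uniquely to families $S_w(\bb)$,
$w\in\mathcal W$, satisfying
\begin{equation}\label{eq:cocycle}
S_1(\bb)=1,\qquad S_{w'w}(\bb)=S_{w'}(w\bb)S_w(\bb).
\end{equation}
For $w\in\hW\times\hW$, the family $S_w(\bb)$ has exponent
$\psi_{\bb}-\psi_{w\bb}$, where
\begin{equation}
\psi_{(b,c)}(\lambda)=\sum_{i\in I}
\frac{b_i|\lambda_i|+c_i|\lambda_i^*|}{n_i}.
\end{equation}
\end{thm}

\begin{proof}
The formula for the exponent holds for the generators by Proposition
\ref{prop:M}, and it telescopes. So we need only check the defining relations
of $\mathcal W$. Those involving $\Omega$ hold because $\Omega$ preserves the
$n_i$ and the $t_a$. The substitution $x\mapsto1/x$, $b\leftrightarrow c$,
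$t_a\leftrightarrow t_{\bar a}$ exchanges $S_{s_i}$ and $S_{\bar s_i}$, so the
relations among the $\bar s_i$ follow from those among the $s_i$. The
relation $s_i^2=1$ is Corollary \ref{cor:inverse}.

For the relations involving two vertices, we change gauge. Let $J$ be a set
of arrows containing no opposite pair, and put $H_J=\prod_{a\in J}G_a^{1/2}$.
Replacing each $S_s(\bb)$ by $H_J(s\bb)S_s(\bb)H_J(\bb)^{-1}$ does not affect
the validity of a relation. If $a$ does not meet $i$, then $G_a$ commutes
with $M_i$ and $\bar M_i$, and is unchanged by $s_i$ and $\bar s_i$. Thus
$S_{s_i}$ becomes $M_i((e_i,b))$ if $J$ contains every arrow leaving $i$, and
$S_{\bar s_j}$ becomes $\bar M_j((e_j,c))$ if $J$ contains every arrow
entering $j$.

For $i\ne j$ these two conditions are compatible, and the resulting operators
act on different variables. This proves $s_i\bar s_j=\bar s_js_i$. If $i$ and
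$j$ are not adjacent, we let $J$ consist of the arrows leaving either vertex,
and obtain $s_is_j=s_js_i$ in the same way.

Suppose $i$ and $j$ are joined by a single edge $a:i\to j$. (The double edge
of $A_1$ imposes no relation.) Let $J$ consist of the arrows leaving $i$ or
$j$, except for $\bar a$. Then $S_{s_i}(\bb)$ and $S_{s_j}(\bb)$ become
\begin{equation}
M_i\bigl((e_i,b)\bigr)\quad\text{and}\quad
G_a(s_j\bb)M_j\bigl((e_j,b)\bigr)G_a(\bb)^{-1}.
\end{equation}
The reflection $s_k$ multiplies $u_k$ by $e^{(e_k,b)/n_k}$. Hence the
relation $s_is_js_i=s_js_is_j$ is Lemma \ref{lem:braid}, with $m=n_i$,
$n=n_j$, $z=(e_i,b)$, $z'=(e_j,b)$ and $g=t_au_i/u_j$.

It remains to prove $s_i\bar s_i=\bar s_is_i$. Put $z=(e_i,b)$ and
$z'=(e_i,c)$; we may assume both have negative real part. Fix the variables
$x_j$ with $j\ne i$, and let $v$ list the entries of $t_au_i/(u_jx_j)$ for all
arrows $a:i\to j$. Since $(e_i,\delta)=0$, this list has length $2n_i$, and
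\begin{equation}
\det v=u_i^{2n_i}\prod_{a:i\to j}(t_a/u_j)^{n_j}=(pq)^{n_i}e^{z'-z}.
\end{equation}
In the notation of Lemma \ref{lem:mixed}, we have
\begin{align}
S_{s_i}(\bar s_i\bb)S_{\bar s_i}(\bb)
&=F(z-z')^{-1/2}M_i(z)F(-z')\bar M_i(z')F(0)^{-1/2},\\
S_{\bar s_i}(s_i\bb)S_{s_i}(\bb)
&=F(z-z')^{1/2}\bar M_i(z')F(z)^{-1}M_i(z)F(0)^{1/2},
\end{align}
and the lemma says that these agree.
\end{proof}

\begin{rem}
The equation $(e_i,\delta)=0$ was used only in the last step. The operators
$S_{s_i}$ alone therefore give an action of the Weyl group of any simply
laced diagram, for arbitrary ranks $n_i$.
\end{rem}

\begin{cor}\label{cor:trivial}
If $\beta$ is a real affine root and $(\beta,b)=0$, then
$S_{(s_\beta,1)}(\bb)=1$. Likewise $S_{(1,s_\beta)}(\bb)=1$ if $(\beta,c)=0$.
\end{cor}

\begin{proof}
Write $s_\beta=g^{-1}s_ig$ with $g\beta=e_i$. Then $(e_i,gb)=0$, so $s_i$
fixes $g\bb$, and $S_{s_i}(g\bb)=1$ because $M_i(0)=1$. Now apply
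\eqref{eq:cocycle}. The second copy is treated in the same way.
\end{proof}

We can now recognize the walls.

\begin{prop}\label{prop:wall}
Expand $S_{(s_O,1)}(\bb)$ by \eqref{eq:cocycle}, using each $s_i$ once, and
regard the arguments of the $M_i$ as independent variables with negative real
part. The resulting operator has kernel $K_O$ with respect to
$\prod_i\Delta_{n_i}(dx_i)$, with the scaling of \eqref{eq:index} and the
same variables made independent. Likewise $S_{(1,s_O)}(\bb)$ has kernel
$\bar K_O$.
\end{prop}

\begin{proof}
Each variable is transformed exactly once, so there are no intermediate
integrations. The kernels of the $M_i$ give the product over $I$ in
\eqref{eq:K}. For an arrow $a:i\to j$ of $O$, the reflection $s_i$ acts first
and contributes $\Gamma(t_aY_i/X_j)^{-1/2}\Gamma(t_aX_i/X_j)^{1/2}$. The
reflection $s_j$ then contributes
$\Gamma(t_aY_i/Y_j)^{1/2}\Gamma(t_aY_i/X_j)^{-1/2}$. The product is the factor
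of $E_O$ belonging to $a$. For the second copy of $\hW$ all of these factors
are inverted, and $M_i$ is replaced by $\bar M_i$.
\end{proof}

\section{Traces}

For nonzero $(\mu,\nu)\in\Lambda$, write
$\tau=(\tau_\mu,\tau_\nu)\in\mathcal W$, and define
\begin{equation}
Z_{\mu,\nu}(b,c)=\Tr S_\tau(b,c).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We begin with convergence. Suppose that $w=\pi w'$, with $\pi\in\Omega$ and
$w'\in\hW\times\hW$, and that $w\bb=\tau\bb$. Then
$S_w(\bb)=\Pi S_{w'}(\bb)$, and $S_{w'}(\bb)$ has exponent
$\psi_\bb-\psi_{w'\bb}$. The forms $\psi_{w'\bb}$ and $\psi_{w\bb}$ have the
same average over the powers of $\pi$. Since
$\bb-w\bb=((\mu,b)\delta,(\nu,c)\delta)$, the average of the exponent is
\begin{equation}\label{eq:theta}
\theta(\lambda)=\frac1N\sum_{i\in I}
\bigl((\mu,b)|\lambda_i|+(\nu,c)|\lambda_i^*|\bigr).
\end{equation}
Its value on the $k$th fundamental weight of $SU(n_i)$ is
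$(k(\mu,b)+(n_i-k)(\nu,c))/N$. This has negative real part by
\eqref{eq:wedge}, as $k/(n_i-k)$ lies between $1/n_*$ and $n_*$. Taking
$w=\tau$, Lemma \ref{lem:trace} shows that $Z_{\mu,\nu}$ is holomorphic in the
stated domain.

For (i), let $w=\tau\cdot(\sigma,\sigma')$ be the monodromy of the chain.
Expand $S_w(\bb)$ according to the walls, and regard the arguments $z^k_i$ of
the transforms as independent variables. By Lemma \ref{lem:trace}, the trace
of this family is holomorphic on the set where the real parts of the
variables are small and the averaged exponent has negative real part on the
fundamental weights. This set is convex, and contains the region where all
$\Re z^k_i<0$. In that region the operator has a real analytic kernel, so its
trace is the integral of the kernel over the diagonal. By Proposition
\ref{prop:wall}, this integral is \eqref{eq:index}. The trace therefore
provides the required continuation.

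If $\sigma b=b$ and $\sigma'c=c$, then $w\bb=\tau\bb$, so by \eqref{eq:theta}
the actual values of the $z^k_i$ lie in the same convex set. The index is thus
$\Tr S_w(\bb)$. Now $\sigma$ is a product of reflections which fix its fixed
space pointwise \cite[\S1.12]{Hum}, and so is $\sigma'$. Corollary
\ref{cor:trivial} gives $S_{(\sigma,\sigma')}(\bb)=1$, and hence
$S_w(\bb)=S_\tau(\bb)$.

For (ii), put $w=(g,g')$, and apply Lemma \ref{lem:trace} with
\begin{equation}
A=S_w(\bb),\qquad \Pi B=S_{\tau w^{-1}}(w\bb).
\end{equation}
The exponents telescope, so the average of their sum is again
\eqref{eq:theta}. We have $\Pi BA=S_\tau(\bb)$. Since $\tau\bb$ and $\bb$ have
the same image in $\h\times\h$, we also have $A=S_w(\tau\bb)$, and so
$A\Pi B=S_{w\tau w^{-1}}(w\bb)$. As
$w\tau w^{-1}=(\tau_{g\mu},\tau_{g'\nu})$, the equality of the two traces is
(ii).

For (iii), note that $\tau_\alpha=s_{\delta-\alpha}s_\alpha$. If
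$(\alpha,b)=0$, both reflections fix $b$, so $S_{(\tau_\alpha,1)}(\bb)=1$ by
Corollary \ref{cor:trivial}. The two operators being traced are therefore
equal.

Finally, a chain with $\pi=1$ has monodromy in $\hW\times\hW$, which forces
$\mu,\nu\in Q$. Conversely, the inverse of a Coxeter element is a Coxeter
element, so the products of the $s_O$ form a subgroup of $\hW$. If $i$ and $j$
are joined by a single edge, and $y$ is a product of the remaining simple
reflections, this subgroup contains
\begin{equation}
(s_is_jy)(s_js_iy)^{-1}=(s_is_j)^2=s_js_i.
\end{equation}
In type $A_1$, the element $s_js_i$ is itself a Coxeter element. Since the
diagram is connected, the subgroup contains every element of even length. In
particular it contains $\tau_\alpha=s_{\delta-\alpha}s_\alpha$ for every root
$\alpha$, and hence $\tau_\mu$ for every $\mu\in Q$. We apply this in each of
the two copies of $\hW$.
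\end{proof}

\begin{rem}
In \cite{KRVZ}, flux is read off from the total charge of the flip fields.
This agrees with our definition up to normalization. Indeed, for a chain with
monodromy $\tau$, the flip fields of the walls $K_O$ are factors
$\Gamma(e^{(\beta,b)})^{-1}$, with $\beta$ a real affine root. After opposite
pairs are removed, these $\beta$ are the positive roots made negative by
$\tau_\mu$. Modulo $\delta$, their sum is
$\sum_{(\alpha,\mu)>0}(\alpha,\mu)\alpha=h\mu$, where $h$ is the Coxeter
number.
\end{rem}

Symmetry enhancement is usually stated as an expansion of the index in
characters, and we can put our result in that form. Let $L$ be the compact,
simply connected group whose roots are the roots of the first copy of $\h$
orthogonal to $\mu$, together with those of the second copy orthogonal to
$\nu$. Thus $L$ covers the semisimple part of the commutant of the flux. Let
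$\mathfrak t$ be the real span of its roots.

\begin{cor}\label{cor:class}
Let $\bb$ be a point of the domain of $Z_{\mu,\nu}$ orthogonal to
$\mathfrak t$. Then $\gamma\mapsto Z_{\mu,\nu}(\bb+2\pi\sqrt{-1}\,\gamma)$,
for $\gamma\in\mathfrak t$, defines a class function on $L$, which is an
absolutely convergent linear combination of irreducible characters.
\end{cor}

\begin{proof}
The function is real analytic, and by (ii) it is invariant under the Weyl
group of $L$. It remains to show that it is periodic under the root lattice.
For $\gamma\in\Z^I\times\Z^I$, adding $2\pi\sqrt{-1}\,\gamma$ to the
parameters multiplies each $u_i$ by an $n_i$th root of unity $\zeta_i$. Let
$C(\gamma)$ be the operator substituting $\zeta_ix_i$ for $x_i$; it is
diagonal in the basis of characters. For any parameters $\bb'$, we have
\begin{equation}
S_w(\bb'+2\pi\sqrt{-1}\,\gamma)=C(w\gamma)S_w(\bb')C(\gamma)^{-1}.
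\end{equation}
For the generators this is a change of variables in the integral, and the
general case follows from \eqref{eq:cocycle}. If $\gamma$ is in the root
lattice of $L$, then $\tau\gamma=\gamma$, so the shift leaves the diagonal
entries of $S_\tau$ unchanged.
\end{proof}

The simplest example is a single wall $K_O$ with $\pi=1$. Then $X^1=rX^0$
with $r=e^{(\mu,b)/N}$, and the integrand is
\begin{equation}
\prod_{i\in I}\frac{\prod_{k,l}\Gamma(rx_{i,k}/x_{i,l})}{\Gamma(r^{n_i})}
\prod_{(a:i\to j)\in O}\frac{\Gamma(t_aX_i/X_j)}{\Gamma(rt_aX_i/X_j)}.
\end{equation}
Up to a factor independent of $c$, the integral is the index of the
$\mathcal N=2$ affine quiver theory. Its invariance under $c\mapsto s_ic$ is
the transformation of \cite{RR} applied to the variable $x_i$, which gives an
independent check of (ii).

For certain small $N$, the six-dimensional theory has more symmetry than
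$G\times G$; in type $D_k$ with $N=1$, for instance, one expects $SO(4k)$.
Our theorem accounts only for $W\times W$ in those cases. It also does not
compare \eqref{eq:index} with the integrals arising from other
five-dimensional descriptions of the same theory. Finally, translations act
trivially on $\h\times\h$, so by \eqref{eq:cocycle} the operators
$S_\tau(\bb)$ commute with one another. Their joint eigenfunctions should be
analogues, for each affine diagram, of the eigenfunctions of the elliptic
Ruijsenaars model, and we do not know how to describe them.

\end{document}
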